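\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\ES}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}

\title{Phase transition for the Once-reinforced random walk\\ on non-amenable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every reinforcement parameter $a>1$, there is a non-amenable graph of bounded degree on which the Once-reinforced random walk is almost surely recurrent. On the same graph, the walk is transient when the parameter is close to $1$. The Once-reinforced random walk can therefore undergo a phase transition on a non-amenable graph, which cannot happen on a non-amenable tree. In particular, the assumption of small reinforcement in the transience theorem of Collevecchio and Tarr\`es cannot be removed.

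\medskip\noindent
\emph{MSC:} 60K35. \emph{Keywords:} Once-reinforced random walk, recurrence, transience, phase transition, non-amenable graph.
\end{abstract}

\section{Introduction}

A reinforced random walk prefers the edges that it has already used, and the first question about such a walk is whether this preference can make it recurrent on a transient graph. For the linearly Edge-reinforced random walk, the answer is always yes. Strong reinforcement makes this walk recurrent on every graph of bounded degree \cite{ACK,ST}, while weak reinforcement leaves it transient on non-amenable graphs \cite{ACK} and on $\Z^d$, $d\ge3$ \cite{DST}.

The Once-reinforced random walk (ORRW) of Davis \cite{Davis} has a much weaker memory. Each edge has weight $1$ until it is crossed and weight $a>1$ afterwards, so that all the weights stay bounded. Sidoravicius conjectured that the ORRW nevertheless has a phase transition on $\Z^d$, $d\ge 3$. Elboim and Kozma \cite{EK} proved transience for $d\ge6$ and $a$ close to $1$, and Bou-Rabee and Peres \cite{BP} proved the predicted lower bound on the range. Recurrence is known on cylinders $\Z\times\Gamma$ when the reinforcement is either small or large \cite{Sellke,Vervoort,KSS}, but these graphs are already recurrent for the simple random walk.

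The first phase transition for the ORRW was found by Kious and Sidoravicius \cite{KS}, on trees of polynomial growth. Collevecchio, Kious and Sidoravicius \cite{CKS} then showed that the critical parameter of any tree is its branching-ruin number, a polynomial counterpart of the branching number. On trees, once-reinforcement therefore has no chance against exponential branching. The walk is transient for all $a$ on regular trees \cite{DKL}, on supercritical Galton--Watson trees \cite{Coll} and on every non-amenable tree. Beyond trees, Collevecchio and Tarr\`es \cite{CT} proved that it is transient on every non-amenable graph, provided that the reinforcement is small enough.

These results suggest that non-amenability forces the ORRW to be transient whatever the reinforcement. Here, we show that this is false, for every single value of $a>1$. To our knowledge, this gives the first non-amenable graphs on which the ORRW is recurrent, and the first ones on which it has a phase transition. Our graphs are not transitive, and we prove nothing about the conjecture on $\Z^d$.

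\section{Construction of the graphs and transience of simple random walk}

A \emph{two-terminal graph} is a finite connected simple graph with two distinguished non-adjacent vertices $y$ and $z$, its terminals. The other vertices are called interior.

Fix an integer $k\ge1$. Let $\T_k$ be the tree, rooted at $o$, in which a vertex has two children if its level is a positive multiple of $k$, and one child otherwise. Level $n\ge1$ contains $M_n=2^{\lfloor (n-1)/k\rfloor}$ vertices.

There is an absolute constant $\gamma>0$ such that, for every power of two $M$, some simple graph with $M$ vertices and degrees at most $3$ satisfies
\begin{equation}\label{expander}
\sum_{\text{edges }[v,v']}\big(\varphi(v)-\varphi(v')\big)^2\ge\gamma\sum_v\varphi(v)^2
\end{equation}
for every function $\varphi$ supported on at most $M/2$ vertices. For $M\ge4$, take a family of $3$-regular expanders \cite{HLW}. The inequality then follows from the spectral gap and the Cauchy--Schwarz inequality.

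Given a two-terminal graph $H$, we build $G(H,k)$ in two steps.
\begin{itemize}
\item Replace each edge of $\T_k$ by a copy of $H$, with $y$ at the parent and $z$ at the child.
\item Join the $M_n$ vertices of each level of $\T_k$ by a graph satisfying \eqref{expander}.
\end{itemize}
The vertices of $\T_k$ are called \emph{tree vertices}, and only they have a level. The graph $G(H,k)$ is simple and has bounded degree.

A graph is non-amenable if $\inf|\partial A|/|A|>0$, the infimum being over finite sets of vertices. After the first step, our graph is roughly isometric to the $3$-regular tree, hence non-amenable \cite[Theorem 4.7]{Woess}. The second step only adds edges, so $G(H,k)$ is non-amenable too. The simple random walk on it therefore has spectral radius $r<1$ \cite[Theorem 10.3]{Woess}. In particular, it is transient.

\section{The Once-reinforced random walk on $G(H,k)$}

\subsection{Main result}

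Call an edge \emph{fresh} as long as it has not been crossed in either direction. Its current weight is $1$ if it is fresh and $a$ otherwise. The ORRW with parameter $a$ starts at $o$ and, at each step, crosses one of the edges at its current position with probability proportional to the current weight. It is recurrent if it visits every vertex infinitely often, and transient if it visits every vertex finitely often.

\begin{theorem}\label{th}
For every $a_*>1$, there exist a two-terminal graph $H$, an integer $k$, a neighborhood $I$ of $a_*$ and a number $a_0>1$ such that the Once-reinforced random walk on the non-amenable graph $G(H,k)$ is almost surely:
\begin{itemize}
\item[(i)] recurrent if $a\in I$;
\item[(ii)] transient if $1\le a<a_0$.
\end{itemize}
\end{theorem}

\begin{remark}
The new statement is $(i)$. Statement $(ii)$ is a case of the result of \cite{CT}, and its short proof is included for completeness. Since $a_*$ may be arbitrarily close to $1$, there is no range of small reinforcement in which transience holds on all non-amenable graphs at once.
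\end{remark}

\begin{remark}
The graph depends on $a_*$, and we do not prove that the walk remains recurrent on it for all $a>a_*$. The theorem also says nothing about non-amenable Cayley graphs.
\end{remark}

\subsection{The idea behind $G(H,k)$}

Trees with expanders on their levels were used by Benjamini and Kozma \cite{BK} to obtain non-amenable Liouville graphs. Here the expanders play a different role. As long as the walk has visited at most half of each level, they force it to discover new vertices at a positive rate, which does not depend on $k$.

The graph $H$ is designed so that each newly used copy pushes the walk towards the root by a fixed amount on average. This is a ratchet effect, in the sense of \cite{Reimann}, and it requires cycles. The possibility that cycles create a drift is pointed out in \cite{KSS}, where it is the main obstacle to the proof. The branching of $\T_k$ only produces an outward drift of order $1/k$, so the push wins when $k$ is large. The walk then has to fill half of infinitely many levels, and this turns out to be incompatible with transience.

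\subsection{Strategy of the proof of Theorem \ref{th}}

The main difficulty is that we have no control on how the walk uses a given copy of $H$. It may enter from either side, any number of times, and then leave for good. We therefore need a graph $H$ whose mean push has the right sign \emph{whatever happens outside $H$}. This is Proposition \ref{prop-valve}.

To construct $H$, we put many copies of a small graph $F$ in parallel between two vertices. The times spent at these two vertices are then related by a deterministic function $\Phi$. Suppose that $s-\Phi(s)$ has a positive limit. In a long chain of such cells, one end then accumulates an arbitrarily large time while the time spent at the other end stays bounded. Once attached to the rest of the graph by two paths, the chain lets the walk through in one direction only, for as long as we wish. The existence of a suitable $F$ for every $a>1$ is Proposition \ref{prop-F}.

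Finally, we add up the pushes of all the copies of $H$, using two different test functions, and compare the time with the size of the range.

\subsection{A martingale}

From now on $a>1$ and $\delta=a-1$. We run the walk in continuous time, so that it crosses each edge at its current position at a rate equal to the current weight. We write $\ell_v(t)$ for the time spent at $v$ up to time $t$.

Let $H$ be a two-terminal graph. An \emph{excursion} in $H$ leaves a terminal along an edge of $H$ and ends at the next visit to a terminal. We call \emph{exploration} of $H$ any process of the following kind.
\begin{itemize}
\item Initially, all the edges of $H$ are fresh.
\item Between excursions, two continuous, non-decreasing, adapted clocks $\ell_y$ and $\ell_z$ run, starting from $0$. An excursion starts along an edge at the terminal $v$ at a rate, with respect to $\ell_v$, equal to the weight of this edge.
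\item During an excursion, both clocks are frozen and the process moves as the ORRW.
\end{itemize}
The ORRW on $G(H,k)$ induces an exploration of each copy of $H$. We shall also use deterministic clocks.

Let $u$ be the function on $H$ which is harmonic at the interior vertices, with $u(y)=0$ and $u(z)=1$. Let $\rho_H$ be the effective resistance between $y$ and $z$. Both are computed with unit conductances. Let $J_H(t)$ be the sum of the increments of $u$ over all the jumps made in $H$ up to time $t$, and let $S_H(t)$ be the same sum restricted to the jumps across fresh edges. Then
\begin{equation}\label{mart}
J_H+\delta S_H-\frac a{\rho_H}(\ell_y-\ell_z)\quad\text{is a local martingale.}
\end{equation}
Indeed, in $J_H+\delta S_H$ the increment along an edge of weight $w$ is multiplied by $a/w$, and it occurs at rate $w$. The drift at $v$ is thus $a\sum_{v'\sim v}(u(v')-u(v))$. This equals $0$ at interior vertices, $a/\rho_H$ at $y$ and $-a/\rho_H$ at $z$. Martingales of this type go back to \cite{Sellke,Vervoort}. Optional stopping applies whenever the two stopped clocks have finite mean. A positive value of $S_H$ corresponds to a push from $z$ towards $y$.

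We shall often use the following fact. Consider a path with $n$ edges whose inner vertices have degree two. Whatever the past, when the walk is at one end,
\begin{equation}\label{path}
c_n:=(1+a)^{-n}\ \le\ \text{rate of the excursions into the path that reach the other end}\ \le\ \frac an .
\end{equation}
The lower bound comes from the direct crossing. For the upper bound, note that the walk enters at rate at most $a$, and that the edge behind it then always has weight $a$. Its distance from the starting end is therefore a supermartingale.

\subsection{Transfer functions}

Let $F$ be a two-terminal graph. Its \emph{state} $\xi$ records which edges have been crossed, and the direction of each first crossing. The state determines $S_F$, and we write $S_F=g(\xi)$. A state without fresh edges is called saturated.

For $v\in\{y,z\}$, let $Q_v$ be the generator describing how the excursions from $v$ change the state, with respect to the clock $\ell_v$. Let $b_v(\xi)$ be the rate of the excursions from $v$ that end at the other terminal. The functions $b_y$ and $b_z$ are positive and depend only on the set of fresh edges. Applying \eqref{mart} to one excursion gives
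\begin{equation}\label{one-exc}
b_y+\delta Q_yg=\frac a{\rho_F},\qquad b_z-\delta Q_zg=\frac a{\rho_F}.
\end{equation}

We view probability measures on states as row vectors. Let $(\mu,\Phi)$ be the solution of
\begin{equation}\label{ode}
\Phi'=\frac{\mu b_y}{\mu b_z},\qquad \mu'=\mu\,(Q_y+\Phi'Q_z),
\end{equation}
with $\Phi(0)=0$ and $\mu(0)$ concentrated on the state where all edges are fresh. The right-hand sides are Lipschitz in $\mu$, so the solution is unique and global. We call $\Phi$ the \emph{transfer function} of $F$. Note that $\mu(s)$ is the law of the state in the exploration with clocks $\ell_y=s$ and $\ell_z=\Phi(s)$. The first equation says that the mean flow through $F$ vanishes in this exploration. By \eqref{one-exc} and \eqref{ode},
\begin{equation}\label{lag}
s-\Phi(s)=\frac{\delta\rho_F}a\,\mu(s)g .
\end{equation}

The derivative $\Phi'$ is bounded above and below. In any non-saturated state, a fresh edge is thus crossed at a rate bounded below, and the mass of the non-saturated states decays exponentially in $s$. By \eqref{one-exc}, $b_y=b_z$ on saturated states, so $\Phi'-1$ decays exponentially as well. Hence
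\[
\Lambda_F:=\lim_{s\to\infty}\big(s-\Phi(s)\big)
\]
exists, and the convergence is locally uniform in $a$. In particular, $\Lambda_F$ is continuous in $a$. Exchanging the terminals replaces $\Phi$ by its inverse and $\Lambda_F$ by $-\Lambda_F$.

\begin{lemma}\label{lem-triangle}
Let $F_0$ have interior vertices $w,w'$ and edges $[y,w]$, $[z,w]$, $[w,w']$, $[w',z]$. For every $a>1$, its transfer function satisfies $\Phi'(s)<1$ for all large $s$.
\end{lemma}

\begin{proof}
Put $e=[w,w']$. When the set of fresh edges is $U\ne\emptyset$, let $\omega(U)$ be the rate of the excursions that cross an edge of $U$, summed over the two terminals.

If $U=\{e\}$, then $e$ is crossed from $w$ at rate $2a/(2a+1)$ and from $w'$ at rate $a/(a+1)$. Thus
\[
\omega(\{e\})=2-\frac1{2a+1}-\frac1{a+1}.
\]
If $U$ contains at least two of the three edges at the terminals, then $\omega(U)\ge2$. In the remaining cases, the series and parallel laws give the following values.
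\[
\begin{array}{c|cccc}
U&\{[v,w]\}&\{[v,w],e\}&\{[w',z]\}&\{[w',z],e\}\\[2pt]\hline\\[-9pt]
\omega(U)&1+\frac{3a}{3a+2}&1+\frac{2a}{a+2}+\frac a{a+1}&1+\frac{2a}{2a+3}&1+\frac{2a}{2a+1}
\end{array}
\]
Here $v$ stands for $y$ or $z$. So every $U\ne\{e\}$ satisfies
\[
\omega(U)\ge\omega_*:=2-\frac3{2a+3}>\omega(\{e\}),
\]
where the strict inequality reduces to $6a^2+9a+3<6a^2+13a+6$.

Let $m_U(s)$ be the mass that $\mu(s)$ gives to the set $U$. As $\Phi'\to1$, the derivative $m_U'$ is $-(\omega(U)+o(1))m_U$ plus a non-negative linear combination, with bounded coefficients, of the $m_{U'}$ for $U'\supsetneq U$. By downward induction on $|U|$, we get $m_U(s)\le \exp(-(\omega_*-o(1))s)$ for $U\notin\{\emptyset,\{e\}\}$. On the other hand, $m_{\{e\}}(s)$ is positive for $s>0$, so it is at least $\exp(-(\omega(\{e\})+o(1))s)$. Hence the set $\{e\}$ dominates all the other non-empty sets as $s\to\infty$.

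Finally, $u(w)=3/5$ and $u(w')=4/5$. When $U=\{e\}$, \eqref{one-exc} gives
\[
b_y-b_z=-\delta(Q_y+Q_z)g=-\frac\delta5\Big(\frac{2a}{2a+1}-\frac a{a+1}\Big)<0 .
\]
Since $b_y=b_z$ on saturated states, $\mu(s)(b_y-b_z)<0$ for large $s$.
\end{proof}

\subsection{Chains of cells}

Given a two-terminal graph $F$ and positive integers $R,R',L,W$, let $H=H(F;R,R',L,W)$ be obtained by putting the following pieces in series:
\begin{itemize}
\item a path with $R$ edges from $y$ to a vertex $p=v_0$;
\item $L$ cells, the $i$-th of which consists of $W$ parallel copies of $F$, with first terminal $v_{i-1}$ and second terminal $v_i$;
\item a path with $R'$ edges from $q=v_L$ to $z$.
\end{itemize}
Its resistance is $\rho_H=R+R'+L\rho_F/W$.

Let $\mu^i(t)$ be the empirical law of the states of the $W$ copies of $F$ in the $i$-th cell. For an edge $e$ of one of the two paths, let $\sigma_e(t)$ be $0$ if $e$ is fresh, $+1$ if it was first crossed in the direction from $y$ to $z$, and $-1$ otherwise. Then
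\begin{equation}\label{decomp}
\delta S_H=\frac1{\rho_H}\Big(\delta\sum_e\sigma_e+a\Pi\Big),\qquad\text{where }\ \Pi:=\frac{\delta\rho_F}a\sum_{i=1}^L\mu^ig .
\end{equation}
Note that $|\Pi|\le C_FL$, with $C_F$ depending only on $F$.

Let $\theta$ be the time of the first visit to $\{p,q\}$. Write $\Phi^L$ for the $L$-th iterate of the transfer function of $F$, and put $\Psi_L(s)=s-\Phi^L(s)$. The next lemma is a fluid limit in the spirit of \cite{Kurtz}.

\begin{lemma}\label{lem-fluid}
Fix $F$, $L$, numbers $K,\eta>0$ and a compact set of values of $a$. If $W$ is large enough, the following holds for all $R,R'$ and for every exploration of $H$. On $\{\theta<\infty\}$, conditionally on the past at time $\theta$, with probability at least $1-\eta$,
\begin{align}
|\ell_q(t)-\Phi^L(\ell_p(t))|&\le\eta\quad\text{for all $t$ such that }\ell_p(t)\le K,\label{fl1}\\
|\Pi(t)-\Psi_L(\ell_p(t))|&\le\eta\quad\text{for all }t.\label{fl2}
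\end{align}
\end{lemma}

\begin{proof}
It suffices to consider an arbitrary sequence of explorations and of pasts, with $W\to\infty$ and with convergent values of $a$, and to show that the probability tends to $1$. All the cells are fresh at time $\theta$.

Write $\ell^i=\ell_{v_i}$ and $\lambda=\ell^0+\dots+\ell^L$. It is enough to prove the estimates up to an arbitrary finite time, after which we are free to change the clocks. So we may assume that $\lambda$ tends to infinity, and we use it as the time parameter. Excursions in the copies of $F$ then become instantaneous. This is harmless, since one excursion changes $\Pi$ by $O(1/W)$.

Let $N^i$ be the number of crossings of the $i$-th cell from $v_{i-1}$ to $v_i$, minus the number of crossings in the other direction. The processes
\begin{equation}\label{fl-mart}
\mu^i-\mu(0)-\int\mu^iQ_y\,d\ell^{i-1}-\int\mu^iQ_z\,d\ell^i,\qquad
\frac{N^i}W-\int\mu^ib_y\,d\ell^{i-1}+\int\mu^ib_z\,d\ell^i
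\end{equation}
are martingales. Their jumps have size $O(1/W)$ and occur at rate $O(W)$. By Doob's inequality, they tend to $0$ uniformly on bounded intervals, in probability.

The part of the chain between $p$ and $v_{i-1}$ can only be entered through the $i$-th cell or through the single edge joining $p$ to the first path. So $|N^i|$ exceeds the number of crossings of that edge by at most one. The walk leaves $p$ along that edge at rate at most $a$. Therefore $N^i/W$ also tends to $0$ uniformly on bounded intervals, in probability.

The functions $\ell^i$ are $1$-Lipschitz in $\lambda$, and $\mu^i$ is Lipschitz up to a vanishing error. The family $(\ell^i,\mu^i)_i$ is thus tight. For any limit point, both expressions in \eqref{fl-mart} vanish, with $N^i/W$ replaced by $0$. Hence $d\ell^i=(\mu^ib_y/\mu^ib_z)\,d\ell^{i-1}$, and uniqueness for \eqref{ode} yields
\[
\ell^i=\Phi(\ell^{i-1}),\qquad \mu^i=\mu(\ell^{i-1}).
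\]
In the limit, $\ell^0$ thus tends to infinity with $\lambda$. Using \eqref{lag}, we conclude that $\ell_q-\Phi^L(\ell_p)$ and $\Pi-\Psi_L(\ell_p)$ tend to $0$ in probability, uniformly as long as $\ell_p$ stays below any fixed value. This proves \eqref{fl1}.

To obtain \eqref{fl2} at all times, fix $\varepsilon>0$. Choose $s_2$ such that $\Psi_L$ oscillates by less than $\varepsilon$ on $[s_2,\infty)$, and such that $\mu(\Phi^{i}(s_2))$ gives mass less than $\varepsilon$ to the non-saturated states for all $0\le i<L$. With probability tending to $1$, the proportion of non-saturated copies in each cell is less than $2\varepsilon$ when $\ell_p$ reaches $s_2$. From then on, $\Pi$ can change by at most $4C_FL\varepsilon$. It remains to take $\varepsilon$ small.
\end{proof}

We would like to use $F=F_0$, but Lemma \ref{lem-triangle} does not exclude that $\Lambda_{F_0}=0$ for some values of $a$. In that case, a chain made of $F_0$ can still protect one end of a long path, and thereby decide in which direction this path is first crossed. This gives another graph with a non-zero limit.

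\begin{proposition}\label{prop-F}
For every $a>1$, there is a two-terminal graph $F$ with $\Lambda_F>0$.
\end{proposition}

\begin{proof}
As we may exchange the terminals, it is enough to find $F$ with $\Lambda_F\ne0$. So assume that $\Lambda_{F_0}=0$. By Lemma \ref{lem-triangle}, $s-\Phi(s)$ is then negative for large $s$. We exchange the terminals of $F_0$ and call $\Phi_0$ the resulting transfer function. There is $s_1$ such that $\Phi_0(s)<s$ for all $s>s_1$, and $s-\Phi_0(s)\to0$. Consequently, for every $K$ we have $\Phi_0^L(K)\le s_1+1$ when $L$ is large, and for every $L$ we have $\Psi_L(s)\to0$ as $s\to\infty$.

Let $F$ consist of $H=H(F_0;1,n,L,W)$ in parallel with a path $P$ with two edges. We shall let $n$ tend to infinity, with $L$ and $W$ depending on $n$. Let $\Phi$ be the transfer function of $F$, and consider the exploration of $F$ with clocks $(s,\Phi(s))$. By \eqref{lag},
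\begin{equation}\label{LambdaF}
\Lambda_F=\frac{\delta\rho_F}a\,\ES\big[S_H(\infty)+S_P(\infty)\big].
\end{equation}
The crossing rates of $P$ lie in $[c_2,a]$ and those of $H$ lie in $[0,a]$. Hence $1/C\le\Phi'\le C$, where, in this proof, $C$ denotes constants that do not depend on $n,L,W$.

\emph{Choice of $L$ and $W$.} By \eqref{path}, there is $s_*=s_*(n)\ge n$ such that the long path has been entirely crossed by time $s_*$ with probability at least $1-1/n$.

Whenever the walk is at $p$, it jumps to $y$ at rate at least $1$, and this ends an excursion. So the mean of $\ell_p$ at time $s_*$ is at most the mean number of excursions in $H$ by that time, which is at most $Cs_*$. We can thus choose $K=K(n)$ such that $\ell_p\le K$ at time $s_*$ with probability at least $1-1/n$.

Next, choose $L$ such that $\Phi_0^L(K)\le s_1+1$. Finally, by Lemma \ref{lem-fluid} and the bound $|\Pi|\le C_{F_0}L$, choose $W\ge L\rho_{F_0}$ so large that $\ES|\Pi(\infty)|\le1$ and that the event
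\[
\mathcal A=\{\text{at time $s_*$, the long path has no fresh edge and }\ell_q\le s_1+2\}
\]
has probability at least $1-3/n$.

\emph{The contribution of $H$.} On $\mathcal A$, the $j$-th edge of the long path, counted from $q$, can be first crossed towards $z$ only if an excursion from $q$ reaches distance $j$ while $\ell_q\le s_1+2$. By \eqref{path}, this has probability at most $a(s_1+2)/j$. Hence $\ES\sum_e\sigma_e(\infty)=-n+O(\log n)$. Since $n+1\le\rho_H\le n+2$, \eqref{decomp} gives $\ES S_H(\infty)\to-1$.

\emph{The contribution of $P$.} Fix $s_0$. We claim that the mean number of crossings of $H$ by time $s_0$ tends to $0$. By \eqref{path}, crossings from $z$ to $y$ contribute at most $Cs_0/n$, and crossings from $y$ to $z$ contribute at most $a(s_1+2)/n$ on $\mathcal A$. Outside $\mathcal A$, we bound their number by the number of excursions from $y$, which is dominated by a Poisson variable of mean $as_0$, and we use the Cauchy--Schwarz inequality. This proves the claim.

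It follows that $\Phi$ and the law of the state of $P$ satisfy the equations \eqref{ode} of $P$ alone, up to an error that tends to $0$ in $L^1[0,s_0]$. By Gronwall's lemma, they converge on $[0,s_0]$ to the solution for $P$ alone. By symmetry, $S_P$ has mean $0$ for that solution. Moreover, $P$ is saturated by time $s_0$ with probability at least $1-Ce^{-s_0/C}$. Letting $s_0\to\infty$, we obtain $\ES S_P(\infty)\to0$.

By \eqref{LambdaF}, $\Lambda_F<0$ for large $n$.
\end{proof}

\subsection{A graph that always pushes the same way}

\begin{proposition}\label{prop-valve}
Let $a_*>1$. There exist a compact neighborhood $I\subset(1,\infty)$ of $a_*$, a constant $\kappa>0$ and a two-terminal graph $H$, whose terminals have degree one, with the following property. Let $a\in I$, and consider any exploration of $H$. If $\zeta$ is a finite stopping time at which no excursion is in progress, and if $\ES[\ell_y(\zeta)+\ell_z(\zeta)]<\infty$, then
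\[
\ES\,S_H(\zeta)\ge\kappa\,\PR[\text{an excursion starts before }\zeta].
\]
\end{proposition}

\begin{proof}
Take $F$ given by Proposition \ref{prop-F} for $a_*$. There are $I$, $s_1$ and $\varepsilon>0$ such that $s-\Phi(s)\ge\varepsilon$ for all $s\ge s_1$ and $a\in I$. As $\Phi$ is increasing, $\Phi(s)\le\max(s_1,s-\varepsilon)$ for all $s$, and so
\begin{equation}\label{iter}
\Phi^L(s)\le\max(s_1,s-L\varepsilon).
\end{equation}
We choose $R'$, $R$, $K$, $L$ and $\eta$, in this order, such that for all $a\in I$
\begin{gather*}
R'\ge8a(s_1+1),\qquad R\ge\max\Big(R'+1,\ \frac{2a}{c_{R'}},\ a(s_1+2)\Big),\qquad \frac{1+a}{c_RK}\le\frac1{16},\\
L\varepsilon\ge K,\qquad (1+a+B)\eta\le\frac1{16},\quad\text{where }B=\delta+2aC_FL .
\end{gather*}
Then we take $W\ge L\rho_F$ large enough for Lemma \ref{lem-fluid}, and we set $H=H(F;R,R',L,W)$. Note that $R\le\rho_H\le2R$.

Let $\mathcal G$ be the event that \eqref{fl1} and \eqref{fl2} hold, and put
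\[
\tau=\inf\{t:\ \ell_p(t)\ge K\text{ or }\ell_q(t)\ge s_1+1\},\qquad\zeta'=\zeta\wedge\tau .
\]
We first show that the walk essentially crosses $H$ only from $z$ to $y$ before $\tau$. We then show that little can be lost after $\tau$.

\emph{Before $\tau$.} Let $N_{zq}$, $N_{qz}$, $N_{yp}$ and $N_{py}$ count the complete crossings of the two paths up to time $\zeta'$, in the directions given by the indices. At time $\zeta'$, either no excursion is in progress or the walk is at $p$ or $q$, so no crossing of a path is under way. Define
\[
Z=\ES N_{zq}+\frac aR\,\ES\,\ell_y(\zeta').
\]
By \eqref{path}, $\ES N_{yp}\le(a/R)\ES\,\ell_y(\zeta')$. The chain can only be reached by crossing one of the paths, so
\begin{equation}\label{Z1}
\PR[\theta<\zeta]\le\ES[N_{zq}+N_{yp}]\le Z .
\end{equation}
Using \eqref{path} again,
\begin{equation}\label{Z2}
\ES N_{zq}\ge c_{R'}\,\ES\,\ell_z(\zeta'),\qquad
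\ES N_{qz}\le\frac a{R'}\,\ES\,\ell_q(\zeta')\le\frac{a(s_1+1)}{R'}\,\PR[\theta<\zeta]\le\frac Z8 .
\end{equation}
Each completed excursion contributes the same amount to $J_H$ and to $N_{qz}-N_{zq}$. An excursion that is currently at $p$ or $q$ contributes at most one more to the former than to the latter. Thus $J_H(\zeta')\le N_{qz}-N_{zq}+\mathbf 1\{\tau<\zeta\}$. By \eqref{mart} and \eqref{Z2},
\begin{align}
\delta\,\ES S_H(\zeta')&\ge\frac a{2R}\ES\,\ell_y(\zeta')-\frac a{Rc_{R'}}\ES N_{zq}+\ES N_{zq}-\frac Z8-\PR[\tau<\zeta]\nonumber\\
&\ge\frac{3Z}8-\PR[\tau<\zeta].\label{before}
\end{align}

\emph{The probability of reaching $\tau$.} By \eqref{iter} and \eqref{fl1}, on $\mathcal G$ we have $\ell_q<s_1+1$ as long as $\ell_p\le K$. So $\ell_p(\tau)=K$ on $\mathcal G\cap\{\tau<\infty\}$. Moreover, Lemma \ref{lem-fluid} and \eqref{Z1} give
\begin{equation}\label{bad}
\PR[\mathcal G^c,\ \tau<\zeta]\le\eta\,\PR[\theta<\zeta]\le\eta Z .
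\end{equation}
Each crossing from $p$ to $y$ follows a different arrival in the chain. Hence $c_R\,\ES\,\ell_p(\zeta')\le\ES N_{py}\le\ES[N_{zq}+N_{yp}]\le Z$. By Markov's inequality,
\begin{equation}\label{tau}
\PR[\tau<\zeta]\le\Big(\frac1{c_RK}+\eta\Big)Z .
\end{equation}

\emph{After $\tau$.} We have $\Psi_L(K)\le K$ and, by \eqref{iter}, $\Psi_L(s)\ge K-s_1$ for all $s\ge K$. On $\mathcal G\cap\{\tau<\zeta\}$, \eqref{fl2} thus gives $\Pi(\zeta)-\Pi(\tau)\ge-s_1-2$. Each $\sigma_e$ changes at most once, so \eqref{decomp} yields
\[
\delta S_H(\zeta)-\delta S_H(\tau)\ge-\delta-\frac{a(s_1+2)}{R}\ge-a .
\]
On $\mathcal G^c\cap\{\tau<\zeta\}$, the same difference is at least $-B$.

Combining these two bounds with \eqref{before}, \eqref{bad} and \eqref{tau}, we obtain
\[
\delta\,\ES S_H(\zeta)\ge\frac{3Z}8-(1+a)\Big(\frac1{c_RK}+\eta\Big)Z-B\eta Z\ge\frac Z4 .
\]
Finally, $Z\ge\min(c_{R'},a/R)\,\ES[\ell_y(\zeta')+\ell_z(\zeta')]$ by \eqref{Z2}. The first excursion starts before $\tau$, and it does so at rate $1$ from each terminal. The last expectation is therefore at least the probability that an excursion starts before $\zeta$.
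\end{proof}

\subsection{Proof of Theorem \ref{th}}

Let $I$ and $H$ be given by Proposition \ref{prop-valve}. The integer $k$ is chosen below.

\begin{proof}[Proof of $(i)$]
Let $a\in I$. The constants $c,c',C,C_1,C_2$ may depend on $H$ and $I$, but \emph{not on $k$}. Let $\Delta$ be a bound on the degrees of $G(H,k)$, valid for all $k$.

Let $\zeta_m$ be the time of the $m$-th return to $o$, and let $T_n$ be the hitting time of level $n$. For $n\ge1$, let $V_n(t)$ be the number of vertices of level $n$ visited strictly before time $t$, and put $V=\sum_{n\ge1}V_n$.

\medskip
\emph{Step 1: adding up the pushes.} Let $\zeta\le\zeta_m\wedge T_{n_1}$ be a stopping time at which the walk jumps to a tree vertex. Then $\ES\zeta<\infty$, because the walk stays in a finite set and the weights are bounded. Also, $\ES\,\ell_o(\zeta)\le m$.

For a tree vertex $v\ne o$, let $H_v$ be the copy of $H$ joining $v$ to its parent. Tree vertices have degree at most $6$. So, after its first visit to $v$, the walk immediately enters $H_v$ with probability at least $1/(6a)$. By Proposition \ref{prop-valve},
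\begin{equation}\label{push}
\delta\,\ES S_{H_v}(\zeta)\ge c\,\PR[v\text{ is visited before }\zeta].
\end{equation}

Take positive numbers $\beta_n$, $n\ge1$. Let $f$ be equal to $\beta_1+\dots+\beta_n$ on level $n$ and to $0$ at $o$, and extend it harmonically inside the copies of $H$. We multiply \eqref{mart} for $H_v$ by $\beta_n$, where $n$ is the level of $v$, and sum over $v$. The function $f$ is constant along the edges of the expanders, so the terms $J_{H_v}$ add up to the value of $f$ at the position of the walk. This value is non-negative. With \eqref{push}, we obtain
\begin{equation}\label{sum}
\sum_{n\ge1}\beta_n\,\ES V_n(\zeta)\le C\beta_1m+C\sum_{n\ge1}\Big(\frac{M_{n+1}}{M_n}\beta_{n+1}-\beta_n\Big)\sum_{v\text{ at level }n}\ES\,\ell_v(\zeta).
\end{equation}

We use two choices of $(\beta_n)$. First, let $\beta_n=1/M_n$, so that the last sum vanishes. Taking $\zeta=\zeta_m\wedge T_{n_1}$ and letting $n_1\to\infty$, we get
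\begin{equation}\label{first}
\ES\sum_{n\ge1}\frac{V_n(\zeta_m)}{M_n}\le Cm<\infty .
\end{equation}
Second, let $\beta_n=2^{(n-1)/k}/M_n\in[1,2)$. The bracket in \eqref{sum} is then $\beta_n(2^{1/k}-1)\le2/k$, so that
\begin{equation}\label{second}
\ES V(\zeta)\le C_1\Big(m+\frac{\ES\zeta}k\Big).
\end{equation}

\medskip
\emph{Step 2: time and range.} Fix $n_0\ge1$. Let $\chi$ be the first time at which more than half of the vertices of some level $n\ge n_0$ have been visited. Put $\zeta=\zeta_m\wedge T_{n_1}\wedge\chi$, and let $N$ be the number of jumps up to and including time $\zeta$. We claim that
\begin{equation}\label{time}
\ES\zeta\le\ES N\le C_2\,\ES V(\zeta)+C(k,m,n_0),
\end{equation}
where the last constant does not depend on $n_1$. The first inequality holds because the total jump rate is at least $1$. For the second, we compare the walk with the simple random walk and sum over the possible ranges, an idea also used in \cite{CT}.

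Call a vertex \emph{low} if it is a tree vertex of level less than $n_0$. Let $A_j$ be the set of vertices visited during the first $j$ jumps, and let $D_j$ be the number of visits to low vertices during that time. We first show that, for some $c>0$, the event
\[
\mathcal B_j=\{j<N,\ |A_j|+D_j\le cj\}
\]
has probability at most $Ce^{-j/C}$.

Let $A$ be a finite set containing at most half of each level $n\ge n_0$, and let $A'$ be obtained from $A$ by removing the low vertices. Let $\varphi$ be supported on $A'$. By \eqref{expander}, the sum of $\varphi^2$ over the tree vertices is at most $1/\gamma$ times the Dirichlet energy of $\varphi$. At an interior vertex of $H_v$, the value of $\varphi^2$ is at most $2\varphi(v)^2$ plus $2|H|$ times the energy of $\varphi$ in $H_v$. Hence $\|\varphi\|^2$, computed with the degree measure, is at most a constant times the energy. So the transition operator of the simple random walk, restricted to $A'$, has norm at most $e^{-\gamma'}$, where $\gamma'>0$ depends only on $H$.

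Consider a simple random walk of $j$ steps, and prescribe the times at which it is at a low vertex, at most $cj$ in number. At least $(1-2c)j$ of its steps start and end outside the low vertices. So the probability that it stays in $A$, and is at a low vertex exactly at the prescribed times, is at most $\sqrt{\Delta|A|}\,e^{-\gamma'(1-2c)j}$. There are at most $C^{cj+1}$ connected sets $A$ that contain $o$ and have at most $cj$ vertices. The exponential growth rate of the number of choices for the prescribed times also tends to $0$ with $c$. Thus, for $c$ small, the paths that realize $\mathcal B_j$ have total probability at most $Ce^{-\gamma'j/2}$ for the simple random walk.

Now let $U_j$ be the number of jumps, among the first $j$, that start from a vertex with a fresh edge. Such a jump is at most $a$ times more likely for the ORRW than for the simple random walk, and any other jump is equally likely for both. Choose $c'>0$ with $a^{c'}\le e^{\gamma'/4}$ on $I$. Then
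\[
\PR[\mathcal B_j,\ U_j\le c'j]\le Ce^{-\gamma'j/4}.
\]
On the other hand, each jump counted by $U_j$ crosses a fresh edge with conditional probability at least $1/(a\Delta)$, while at most $\Delta cj$ distinct edges are crossed on $\mathcal B_j$. If $c\le c'/(2a\Delta^2)$, a binomial tail bound shows that $\PR[\mathcal B_j,\ U_j>c'j]$ is exponentially small as well. This proves the bound on $\PR[\mathcal B_j]$.

Considering $j=N-1$, we get
\[
N-1\le\frac{|A_{N-1}|+D_{N-1}}c+\sum_{j\ge0}j\,\mathbf 1_{\mathcal B_j}.
\]
The last sum has bounded mean. Every visited interior vertex belongs to a copy of $H$ with a visited terminal, so $|A_{N-1}|\le C(1+V(\zeta))$. From any low vertex, whatever the past, the walk returns to $o$ within a number of steps bounded in terms of $n_0$, with probability bounded below in terms of $n_0$. Since $\zeta\le\zeta_m$, this gives $\ES D_{N-1}\le C(k,m,n_0)$, and \eqref{time} follows.

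\medskip
\emph{Step 3: conclusion.} Fix $k\ge2C_1C_2$. By \eqref{second} and \eqref{time}, $\ES N$ is bounded uniformly in $n_1$. The walk needs at least $n_1$ jumps to reach level $n_1$. Letting $n_1\to\infty$, we conclude that $\zeta_m\wedge\chi$ is almost surely finite, for every $n_0$.

So, almost surely on the event $\{\zeta_m=\infty\}$, the walk visits more than half of infinitely many levels, and therefore $\sum_nV_n(\zeta_m)/M_n=\infty$. By \eqref{first}, this event has probability $0$. As $m$ is arbitrary, the root is almost surely visited infinitely often. Since the weights are bounded, the same holds for every vertex.
\end{proof}

\begin{proof}[Proof of $(ii)$]
Let $r<1$ be the spectral radius of the simple random walk on $G(H,k)$, and put $a_0=1/r$. A path with $j$ steps is at most $a^j$ times more likely for the ORRW than for the simple random walk. The probability that the ORRW is at a given vertex after $j$ steps is thus at most $\sqrt\Delta\,(ar)^j$. This is summable when $a<a_0$, and the Borel--Cantelli lemma gives transience.
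\end{proof}

\begin{thebibliography}{99}
\bibitem{ACK} Angel, O., Crawford, N.~and Kozma, G.~(2014). Localization for linearly edge reinforced random walks. {\it Duke Math. J.} {\bf 163}, 889--921.
\bibitem{BK} Benjamini, I.~and Kozma, G.~(2010). Nonamenable Liouville graphs. {\it Preprint}, arXiv:1010.3365.
\bibitem{BP} Bou-Rabee, A.~and Peres, Y.~(2026). Once-reinforced random walk on $\Z^d$ has range exponent at least $d/(d+1)$. {\it Preprint}, arXiv:2610.00090.
\bibitem{Coll} Collevecchio, A.~(2006). On the transience of processes defined on Galton--Watson trees. {\it Ann. Probab.} {\bf 34}, 870--878.
\bibitem{CKS} Collevecchio, A., Kious, D.~and Sidoravicius, V.~(2020). The branching-ruin number and the critical parameter of once-reinforced random walk on trees. {\it Comm. Pure Appl. Math.} {\bf 73}, 210--236.
\bibitem{CT} Collevecchio, A.~and Tarr\`es, P.~(2025). Once-reinforced and self-interacting random walks beyond exchangeability. {\it Preprint}, arXiv:2509.04318.
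\bibitem{Davis} Davis, B.~(1990). Reinforced random walk. {\it Probab. Theory Related Fields} {\bf 84}, 203--229.
\bibitem{DST} Disertori, M., Sabot, C.~and Tarr\`es, P.~(2015). Transience of edge-reinforced random walk. {\it Comm. Math. Phys.} {\bf 339}, 121--148.
\bibitem{DKL} Durrett, R., Kesten, H.~and Limic, V.~(2002). Once edge-reinforced random walk on a tree. {\it Probab. Theory Related Fields} {\bf 122}, 567--592.
\bibitem{EK} Elboim, D.~and Kozma, G.~(2026). Once-reinforced random walk in high dimensions. {\it Preprint}, arXiv:2601.17972.
\bibitem{HLW} Hoory, S., Linial, N.~and Wigderson, A.~(2006). Expander graphs and their applications. {\it Bull. Amer. Math. Soc.} {\bf 43}, 439--561.
\bibitem{KSS} Kious, D., Schapira, B.~and Singh, A.~(2021). Once reinforced random walk on $\Z\times\Gamma$. {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 57}, 2219--2242.
\bibitem{KS} Kious, D.~and Sidoravicius, V.~(2018). Phase transition for the Once-reinforced random walk on $\Z^d$-like trees. {\it Ann. Probab.} {\bf 46}, 2121--2133.
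\bibitem{Kurtz} Kurtz, T.~G.~(1970). Solutions of ordinary differential equations as limits of pure jump Markov processes. {\it J. Appl. Probab.} {\bf 7}, 49--58.
\bibitem{Reimann} Reimann, P.~(2002). Brownian motors: noisy transport far from equilibrium. {\it Phys. Rep.} {\bf 361}, 57--265.
\bibitem{ST} Sabot, C.~and Tarr\`es, P.~(2015). Edge-reinforced random walk, vertex-reinforced jump process and the supersymmetric hyperbolic sigma model. {\it J. Eur. Math. Soc.} {\bf 17}, 2353--2378.
\bibitem{Sellke} Sellke, T.~(2006). Recurrence of reinforced random walk on a ladder. {\it Electron. J. Probab.} {\bf 11}, 301--310.
\bibitem{Vervoort} Vervoort, M.~(2002). Reinforced random walks. {\it Unpublished manuscript}.
\bibitem{Woess} Woess, W.~(2000). {\it Random Walks on Infinite Graphs and Groups}. Cambridge University Press.
\end{thebibliography}
\end{document}
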